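\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amssymb, mathtools, xcolor, ytableau}
\usepackage{hyperref}
\usepackage[top=1.2in, bottom=1in, left=.9in, right=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Li{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\lala{\lambda\lambda}
\def\la{\lambda}
\def\DD{\mathcal{DD}}
\def\eps{\varepsilon}
\def\wt{\widetilde}

\begin{document}

\title{Uniform asymptotics for $t$-hooks of doubled distinct partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim, Kim, and Yee proved that, for fixed $t$, the number of $t$-hooks in doubled distinct partitions of $2n$ and the number of $t$-shifted hooks in strict partitions of $n$ are asymptotically normal. We determine the limit laws for every sequence $t=t(n)$. Normality holds exactly when $\pi t/\sqrt{3n}-\log n-2\log\log n\to-\infty$, and throughout this range we prove local limit theorems and find the exact order of the rate of convergence. At the threshold the limit is Poisson. We also give an asymptotic formula for the number of strict partitions of $n$ with exactly $m$ shifted hooks of length $t$. It is uniform in all three parameters, it holds as soon as $m+t$ and the excess of $n$ over its least possible value are large, and its error term is sharp.
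\end{abstract}

\maketitle

\section{Introduction}

A {\it partition} $\la$ is a finite list of positive integers $\la_1\ge\dots\ge\la_\ell$, called its {\it parts}, and its {\it size} is $|\la|=\la_1+\dots+\la_\ell$. It is {\it strict} if no part is repeated, and $q(n)$ counts the strict partitions of size $n$. Each box of the Young diagram of $\la$ determines a {\it hook}, made of that box and of all boxes further along its row or further down its column. We write $n_t(\la)$ for the number of hooks with exactly $t$ boxes.

A strict partition $\la$ gives rise to the {\it doubled distinct partition} $\lala$ of size $2|\la|$, whose Frobenius symbol has rows $\la_1,\dots,\la_\ell$ and $\la_1-1,\dots,\la_\ell-1$. The hooks of the boxes strictly above the diagonal of $\lala$ are the {\it shifted hooks} of $\la$, and $s_t(\la)$ is the number of those of length $t$; see Figure~\ref{fig}. Shifted hooks play the part of hooks for the spin characters of the symmetric groups \cite{O}.

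\begin{figure}[ht]
\centering
\begin{ytableau}
8&*(gray!30)7&*(gray!30)5&*(gray!30)4&*(gray!30)2\\
7&6&*(gray!30)4&*(gray!30)3&*(gray!30)1\\
5&4&2&*(gray!30)1\\
2&1
\end{ytableau}
\caption{The hook lengths of $\lala$ for $\la=(4,3,1)$. Here $n_4(\lala)=3$ and $s_4(\la)=2$.}\label{fig}
\end{figure}

Griffin, Ono, and Tsai \cite{GOT} proved a central limit theorem for $n_t$ on all partitions of $n$, and Craig, Ono, and Singh \cite{COS} proved one on self-conjugate partitions. Now let $\la$ be a uniformly random strict partition of $n$, and put
\[
N=N^{\DD}_{t,2n}:=n_t(\lala),\qquad \widehat N=\widehat N^{\DD}_{t,2n}:=s_t(\la).
\]
Cho, Kim, Kim, and Yee \cite[Theorems 1.3 and 1.4]{CKKY} showed that $N$ and $\widehat N$ are asymptotically normal. In all of these results $t$ is fixed.

For growing $t$, the closest results that we know concern ordinary partitions without $t$-hooks. Tyler \cite{T} gave a saddle point formula for the number of $t$-cores of $n$, with relative error $O(1/\min(t,\sqrt n))$. Peluse and Soundararajan \cite[Proposition 2]{PS} showed that the proportion of $t$-cores is $\exp(-te^{-\pi t/\sqrt{6n}})+O(n^{-1/12})$ for $t\ge\frac{\sqrt{6n}}\pi(\log\sqrt n-20)$.

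In this paper we remove the restriction on $t$ in \cite{CKKY}, and then let the number of shifted hooks vary freely as well. Let $\delta_S$ be the indicator of a condition $S$, and $\delta:=\delta_{2\mid t}$. With $\tau=\pi t/\sqrt{12n}$, define
\[
\mu:=\frac{t}{2(e^\tau-1)},\qquad
\sigma^2:=\frac{t}{4\sinh\tau}\left(1-\frac{3\tau^3\cosh(\tau/2)}{4\pi^2\sinh^3(\tau/2)}\right),\qquad
\rho:=\tanh\frac\tau2\,\Big(\tanh\frac\tau4\Big)^{\delta}.
\]
The inequality $a^3\cosh a\le\sinh^3a$ for $a\ge0$ gives $\frac12(1-6/\pi^2)\mu\le\sigma^2\le\mu$. Let $g$ be the normal density with mean $\mu$ and variance $\sigma^2$. Unless we say otherwise, all implied constants are absolute, as are the positive constants $c$ and $C$, which may change from line to line.

\begin{theorem}\label{thm:local}
For all positive integers $n,t$ with $\sigma\ge C$ and all integers $m$,
\begin{align*}
\mathbb P(\widehat N=m)&=g(m)+O\big(\sigma^{-2}e^{-|m-\mu|/\sigma}\big),\\
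\mathbb P(N=m)&=\frac{1+(-1)^m\rho}{2}\,g\Big(\frac m2\Big)+O\big(\sigma^{-2}e^{-|m/2-\mu|/\sigma}\big).
\end{align*}
\end{theorem}

Thus $N$ prefers even values, and the bias vanishes in the limit exactly when $t=o(\sqrt n)$. The next theorem lists the limit laws.

\begin{theorem}\label{thm:laws}
Let $t=t(n)$ be any sequence of positive integers, and define $\kappa_n$ by
\[
t=\frac{\sqrt{3n}}{\pi}\big(\log n+2\log\log n+\kappa_n\big).
\]
\begin{enumerate}
\item If $\kappa_n\to-\infty$, then $\sigma\to\infty$, and the Kolmogorov distances of $(\widehat N-\mu)/\sigma$ and $(N-2\mu)/(2\sigma)$ from the standard normal law are both $\asymp1/\sigma$.
\item If $\kappa_n\to\kappa\in(-\infty,\infty]$, then $\widehat N$ and $N/2$ converge in distribution to the Poisson law with mean $\frac{\sqrt3}{2\pi}e^{-\kappa/2}$.
\end{enumerate}
In particular, each of $N$ and $\widehat N$ is asymptotically normal if and only if $\kappa_n\to-\infty$.
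\end{theorem}

\begin{remark}
For fixed $t$ we have $\mu=\frac{\sqrt{3n}}\pi-\frac t4+o(1)$ and $\sigma^2\sim\frac{\pi^2-6}{2\pi^3}\sqrt{3n}$. So we recover the normal limits of \cite{CKKY}, with the rate $n^{-1/4}$. By Sylvester's bijection, $s_1$ is distributed as the number of different parts in a partition into odd parts. Local limit theorems for numbers of different parts go back to Hwang \cite{H}.
\end{remark}

These theorems give an asymptotic formula only for $m$ near the mean. To go further, let $d_t(n,m)$ be the number of strict partitions of $n$ with $s_t(\la)=m$, and put
\[
Z_m(q):=\sum_{n\ge0}d_t(n,m)q^n,\qquad f(z):=\log Z_m(e^{-z}).
\]
The series $Z_m$ is the coefficient of $x^m$ in the explicit expression \eqref{eq:G} below. Write $m=at+b$ with $0\le b<t$. By Lemma~\ref{lem:ground}, the least $n$ with $d_t(n,m)>0$ is
\begin{equation}\label{eq:n0}
n_0:=t\Big(ta^2+\frac{(t-1)a}2+(2a+1)b+\max\Big(0,\,b-\frac{t+1}2\Big)\Big)=m^2+O(mt).
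\end{equation}

\begin{theorem}\label{thm:full}
Let $t\ge1$ and $m\ge0$, and suppose that $m+t\ge C$ and $n-n_0\ge C$. Then there is a unique $\beta>0$ with $f'(\beta)=-n$, and
\[
d_t(n,m)=\frac{e^{n\beta}Z_m(e^{-\beta})}{\sqrt{2\pi f''(\beta)}}\left(1+O\Big(\frac1{m+t}+\frac1{\sqrt{n-n_0}}\Big)\right).
\]
\end{theorem}

Neither term of the error can be replaced by one of smaller order; see the remark in Section~\ref{sec:saddle}. The case $m=0$ is the analogue for strict partitions of Tyler's formula, which is the model for our statement. The theorem concerns $s_t$ only. For $n_t(\lala)$, which differs from $2s_t(\la)$ by at most one, we do not obtain individual probabilities beyond Theorem~\ref{thm:local}. As a sample consequence, we evaluate the exponential growth rate of $d_t(n,m)$.

\begin{corollary}\label{cor:ldp}
If $n\to\infty$, $t=o(\sqrt n)$, and $m/\sqrt n\to a\in(0,1)$, then
\[
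\frac{\log d_t(n,m)}{\sqrt n}\longrightarrow\min_{x>0}\left(\sqrt{\frac{\pi^2}3-2\Li_2(1-x)}-a\log x\right).
\]
\end{corollary}

We start from the generating functions of \cite{CKKY}. The circle method there requires the hook variable to satisfy $|1-x|<1$ and $\Li_2(1-x)<\pi^2/(12t^2)$, whereas we need all $x\ge0$ and all $t$. Instead, we factor the generating function completely in $x$ and deduce that $Z_m(e^{-z})$ has no zeros near the real axis. The passage from a zero-free region to a Gaussian estimate is a familiar one; see for example \cite{LPRS}. Away from the saddle point we rely mostly on positivity, reading series as probability distributions in the manner of Fristedt \cite{F}.

Section~\ref{sec:prelim} collects known identities and a few analytic tools. In Section~\ref{sec:gen} we factor the generating function and find the lowest term of $Z_m$. Section~\ref{sec:asym} contains the estimates near and away from the real axis. Theorem~\ref{thm:full} and Corollary~\ref{cor:ldp} are proved in Section~\ref{sec:saddle}, and Theorems~\ref{thm:local} and~\ref{thm:laws} in Section~\ref{sec:laws}.

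\section{Preliminaries}\label{sec:prelim}

\subsection{Shifted hooks}

Put $h:=\lfloor(t-1)/2\rfloor$. The shifted hook lengths in row $i$ are the numbers $1,\dots,\la_i$ and $\la_i+\la_j$ for $j>i$, with the numbers $\la_i-\la_j$ for $j>i$ removed \cite{O}. Hence
\begin{equation}\label{eq:bars}
s_t(\la)=\#\{k\in\la: k\ge t,\ k-t\notin\la\}+\#\{1\le a\le h: a\in\la,\ t-a\in\la\}.
\end{equation}
By \cite[Proposition 3.2]{CKKY},
\begin{equation}\label{eq:ns}
n_t(\lala)=2s_t(\la)-\delta_{t\in\la}+\delta_{t/2\in\la}.
\end{equation}

\subsection{\texorpdfstring{$q$}{q}-Series}

Let $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$. We always write
\[
u=q^t,\qquad v=q^{t/2},\qquad y=s^2=1-x,\qquad W_j=\frac{u^j}{1-u^j},\qquad Q(q)=(-q;q)_\infty .
\]
Summing over strict partitions, set $G(x;q):=\sum x^{s_t(\la)}q^{|\la|}$ and $F(X;q):=\sum X^{n_t(\lala)}q^{|\la|}$. In this notation \cite[Theorem 1.2]{CKKY} reads
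\begin{equation}\label{eq:G}
G(x;q)=Q(q)\,(yu;u)_\infty^h\,(yu;u^2)_\infty\,E(y;v)^\delta,
\end{equation}
where, by Euler's identity,
\begin{equation}\label{eq:E}
E(y;v):=\frac{(sv;-v)_\infty+(-sv;-v)_\infty}2=\sum_{k\ge0}\frac{(-y)^kv^{k(2k+1)}}{(-v;v^2)_k(v^2;v^2)_k}.
\end{equation}
Put $U:=(yu^2;u^2)_\infty/(yu;u^2)_\infty$ and $R:=(sv;-v)_\infty/(-sv;-v)_\infty$. Dividing the formula of \cite[Theorem 1.1]{CKKY} by \eqref{eq:G}, we get for $x=X^2$ that
\begin{equation}\label{eq:F}
\frac{F(X;q)}{G(x;q)}=\left(1+X(1-X)\frac{U-1}y\right)\left(1+(X-1)\frac{1-R}{s(1+R)}\right)^{\delta}.
\end{equation}

For $1\le a\le h$, Jacobi's triple product identity gives
\begin{equation}\label{eq:theta}
\vartheta_a(q):=\sum_{k\in\mathbb Z}q^{ak+tk(k-1)/2}=(-q^a;u)_\infty(-q^{t-a};u)_\infty(u;u)_\infty .
\end{equation}
For $q=e^{-\beta}$ with $\beta>0$, the series shows that $\vartheta_a(q)\asymp1+(t\beta)^{-1/2}$. With $\Theta:=\vartheta_1\cdots\vartheta_h$, formula \eqref{eq:G} becomes
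\begin{equation}\label{eq:pos}
G(x;q)=\Theta(q)Y(x;q),\qquad Y(x;q):=H(x;v)^\delta\prod_{j\ge1}(1+xW_j)^{h+\delta_{2\nmid j}}=:\sum_{m\ge0}Y_m(q)x^m,
\end{equation}
where
\begin{equation}\label{eq:H}
H(x;v):=(-v;v^2)_\infty E(y;v)=\sum_{\ell\ge0}v^{\ell^2}\prod_{j=1}^{\ell}(1+xW_j).
\end{equation}
The last equality is from \cite{AAOS}; see the proof of \cite[Proposition 3.5]{CKKY}. Every factor in \eqref{eq:pos} has nonnegative coefficients. Likewise, by the remark after \cite[Theorem 1.1]{CKKY}, $F(X;q)$ is $\Theta(q)\prod_j(1+X^2W_j)^h$ times a series with nonnegative coefficients.

\subsection{Analytic properties}

Suppose that two terms of a sum of nonnegative numbers make up fractions $\pi_1$ and $\pi_2$ of it. Multiply all terms by unimodular numbers, so that the arguments of these two differ by $\chi$. Then the modulus of the sum is multiplied by at most
\begin{equation}\label{eq:two}
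\exp\big(-2\pi_1\pi_2\sin^2(\chi/2)\big),
\end{equation}
as one sees by expanding its square. Next, for $J\ge1$ and $|\psi|\le\pi$,
\begin{equation}\label{eq:sin}
\sum_{j\le J,\ j\text{ odd}}\sin^2(j\psi/2)\gg J\min(1,J^2\psi^2),
\end{equation}
since such a sum with $K$ terms equals $K/2-\sin(2K\psi)/(4\sin\psi)$.

\begin{lemma}\label{lem:BC}
Let $\Lambda(z)=\sum_{k\ge0}a_ke^{-kz}$ converge for $\Re z>0$, where $a_k\ge0$. Suppose that $\Lambda$ has no zero in $|z-\beta|\le r$, where $0<r<\beta$, and that $\Lambda(\beta-r)\le e^A\Lambda(\beta)$. Then $(\log\Lambda)^{(j)}(z)\ll Ar^{-j}$ for $|z-\beta|\le r/2$ and $1\le j\le4$.
\end{lemma}

\begin{proof}
The real part of $\log(\Lambda(z)/\Lambda(\beta))$ is at most $A$ in the disc. Apply the Borel--Carath\'eodory inequality.
\end{proof}

\begin{lemma}\label{lem:bern}
Let $p_k\in(0,1)$ have an integer sum $m$, and put $B=\sum p_k(1-p_k)$.
\begin{enumerate}
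\item We have $[x^m]\prod(1-p_k+p_kx)\gg(1+B)^{-1/2}$.
\item There is an absolute $\eps_0>0$ with the following property. If complex numbers $\wt p_k$ satisfy $\sum\wt p_k=m$, $\sup|\wt p_k-p_k|\le\eps_0$, and $\sum|\wt p_k-p_k|\le\eps_0B$, then $[x^m]\prod(1-\wt p_k+\wt p_kx)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Darroch \cite{D} proved that if a finite sum of independent Bernoulli variables has an integer mean, then the mean is its mode. This extends to infinite sums, on replacing a far tail by one variable with the same mean and passing to the limit. Chebyshev's inequality now gives (1).

For (2), put $p_k(w)=p_k+w(\wt p_k-p_k)$ and $P(w)=[x^m]\prod(1-p_k(w)+p_k(w)x)$. For complex $p$,
\[
|1-p+pe^{i\theta}|^2=1-2\Im p\,\sin\theta-4(\Re p-|p|^2)\sin^2(\theta/2).
\]
If $|w|\le1/(4\eps_0)$, then $\sum\Im p_k(w)=0$ and $\sum(\Re p_k(w)-|p_k(w)|^2)\ge B/2$. So the product has modulus at most $e^{-B\sin^2(\theta/2)}$ at $x=e^{i\theta}$, and $P(w)\ll(1+B)^{-1/2}$. The Schwarz lemma gives $P(1)-P(0)\ll\eps_0(1+B)^{-1/2}$. By (1), $P(1)\neq0$ if $\eps_0$ is small.
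\end{proof}

\section{Generating functions}\label{sec:gen}

In Sections~\ref{sec:gen} and~\ref{sec:asym}, $\beta>0$ is a free parameter, and
\[
\tau:=t\beta,\qquad M:=t\lceil1/\tau\rceil,\qquad\text{so that}\qquad\max(t,1/\beta)\le M\le t+1/\beta.
\]
We write $e_m$ for the $m$-th elementary symmetric function.

\subsection{Factorization of \texorpdfstring{$G(x;q)$}{G}}

\begin{lemma}\label{lem:factor}
There are functions $\alpha_k$, holomorphic for $|z-\beta|\le c/M$ and real for real $z$, such that
\[
G(x;e^{-z})=Q(e^{-z})\prod_{k\ge1}\big(1-ye^{-\alpha_k(z)}\big).
\]
The sequence $\alpha_k(\beta)$ is nondecreasing, and
\begin{equation}\label{eq:alpha}
2\lceil k/t\rceil-1\le\alpha_k(\beta)/\tau\le2\lceil k/t\rceil,\qquad\alpha_k'(z)=2k+O(t).
\end{equation}
\end{lemma}

\begin{proof}
The $q$-products in \eqref{eq:G} supply the function $jtz$ with multiplicity $h+\delta_{2\nmid j}$, which settles the case of odd $t$. For even $t$ it suffices to show that
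\begin{equation}\label{eq:gamma}
E(y;e^{-tz/2})=\prod_{j\ge1}\big(1-ye^{-\gamma_j(z)}\big),\qquad 2j-1<\frac{\gamma_j(\beta)}\tau<2j,\qquad\gamma_j'(z)=2jt+O(t).
\end{equation}

First let $z$ be real. The zeros of $E$ are the solutions of $R=-1$. We have $R=\prod\frac{s-a}{s-b}$, where $(a,b)$ runs over the intervals $\pm(v^{1-2j},v^{-2j})$, taken in pairs. For nonreal $s$, the quantity $|\arg R|$ is the total angle subtended at $s$ by these intervals, so it is less than $\pi$. For real $s$, we have $R<0$ exactly on these intervals. On each of them $\log|R|$ goes from $-\infty$ to $\infty$, and its derivative is $\int(s-p)^{-2}dp>0$, the integral being over the gaps between the intervals. So the zeros of $E$ in $y$ are simple, with one in each interval $(u^{1-2j},u^{-2j})$ and no others. Since $E$ has order zero in $y$, the product formula holds for real $z$. It remains to continue each $\gamma_j$ to a disc and to bound its derivative. The product formula then persists by the identity theorem.

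Let $\tau_0$ be a large absolute constant. Suppose that $\tau\ge\tau_0$ and $|z-\beta|\le1/t$. Put $y=y_1v^{1-4j}$ with $|y_1-1|\le\frac12$. The terms $k=j-1$ and $k=j$ dominate in \eqref{eq:E}, and
\[
E(y;v)=(-y_1)^{j-1}v^{-2j(j-1)}\big(1-y_1+O(|v|)\big).
\]
By Rouch\'e's theorem there is exactly one zero $y_1(z)$, and it is holomorphic in $z$. Then $\gamma_j=(2j-\frac12)tz+\log y_1$, and Cauchy's estimate gives \eqref{eq:gamma} for $|z-\beta|\le1/(2t)$.

Suppose that $\tau<\tau_0$. Put $s=e^{tz\xi/2}$, with $\xi$ in the rectangle
\[
\Omega:\quad|\Re\xi-2j+\tfrac12|\le1,\quad|\Im\xi|\le1/\tau_0.
\]
At $z=\beta$, the function $E$ has exactly one zero $\xi\in\Omega$. The gaps contain the images of $(2j-2,2j-1)$ and $(2j,2j+1)$. In the affine coordinate $2(sv^{2j}-1)/\tau=2(e^{\tau(\xi-2j)/2}-1)/\tau$, the angle that these two intervals subtend is a positive continuous function of $(\tau,\xi-2j)\in[0,\tau_0]\times(\partial\Omega-2j)$, and it does not depend on $j$. Hence $|\arg R|\le\pi-c$ on $\partial\Omega$.

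Now fix $\xi\in\partial\Omega$ and let $|z-\beta|\le\beta/10$. With $z_k=tz(k-\xi)/2$, we have
\[
R=\prod_{k\ge1}\Big(\tanh\frac{z_k}2\Big)^{(-1)^{k-1}},\qquad z\frac{\partial}{\partial z}\log R=\sum_{k\ge1}(-1)^{k-1}\frac{z_k}{\sinh z_k}\ll1.
\]
Indeed, the $z_k$ lie in order on a line of slope at most $1/9$ in absolute value which passes within distance $1$ of the origin, and $w/\sinh w$ has uniformly bounded variation on such lines. Thus $R\ne-1$ on $\partial\Omega$ for $|z-\beta|\le c\beta$, and $\Omega$ continues to contain exactly one zero $\xi_j(z)$. The function $\gamma_j=tz\xi_j$ is holomorphic and equals $2jtz+O(\tau)$. Cauchy's estimate again gives \eqref{eq:gamma}.
\end{proof}

Put $w_k(z):=1/(e^{\alpha_k(z)}-1)$. By \eqref{eq:alpha} we have $\alpha_k'\ll\alpha_k(\beta)/\beta$. After decreasing $c$, we therefore have $|e^{\alpha_k(z)}-1|\ge\Re\alpha_k(z)\ge\alpha_k(\beta)/2$. It follows that, for $|z-\beta|\le c/M$,
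\begin{equation}\label{eq:w}
Y_m(e^{-z})=Y_0(e^{-z})\,e_m(w(z)),\qquad Y_0(e^{-z})\ne0,\qquad(\log w_k)'(z)=-2k+O(M).
\end{equation}
Given $m\ge0$, let $x_m\ge0$ be the unique value of $x$ for which the numbers
\[
p_k:=\frac{xw_k(\beta)}{1+xw_k(\beta)}
\]
have sum $m$, and put $B:=\sum p_k(1-p_k)\le m$. With the convention $0^0=1$, Lemma~\ref{lem:bern}(1) gives
\begin{equation}\label{eq:mode}
x_m^mZ_m(e^{-\beta})\gg(1+B)^{-1/2}G(x_m;e^{-\beta}).
\end{equation}

\subsection{The lowest term of \texorpdfstring{$Z_m(q)$}{Zm}}

\begin{lemma}\label{lem:ground}
The series $Z_m$ and $Y_m$ have the same lowest term $d_0q^{n_0}$, with $n_0$ as in \eqref{eq:n0}. For $q=e^{-\beta}$,
\[
0\le\log\frac{Y_m(q)}{d_0q^{n_0}}\ll\frac t{e^{\tau/4}-1}.
\]
\end{lemma}

\begin{proof}
Let $\eta_1\le\eta_2\le\cdots$ list each integer $j\ge1$ with multiplicity $h+\delta_{2\nmid j}$, and each number $2j-\frac12$ with multiplicity $\delta$. Direct summation shows that $n_0=t(\eta_1+\dots+\eta_m)$. Write $G=Q\sum_kA_k(q)(x-1)^k$. Compare \eqref{eq:E} with
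\[
e_k(u^{3/2},u^{7/2},\dots)=\frac{v^{k(2k+1)}}{(v^4;v^4)_k},\qquad\text{noting that}\qquad(-v;v^2)_k(v^2;v^2)_k\ge(v^4;v^4)_k.
\]
We see that $A_k$ has the same lowest term as $e_k(u^{\eta_1},u^{\eta_2},\dots)$, and is at most this function for $0<q<1$. Now
\[
Z_m=Q\sum_{k\ge m}(-1)^{k-m}\binom kmA_k,\qquad QA_m=\sum_\la\binom{s_t(\la)}mq^{|\la|}\ge Z_m.
\]
The first identity gives the lowest term. The second gives $Y_m\le(Q/\Theta)\,e_m(u^{\eta_1},\dots)$, where
\[
\log(Q/\Theta)=\log\big((u;u)_\infty^{-h}(-u;u)_\infty(-v;u)_\infty^\delta\big)\ll t/(e^{\tau/2}-1).
\]
This finishes the case $m=0$.

Let $m\ge1$. Suppose that $K\le t$ indices $k$ have $\eta_k=\eta_m$, and that $K_1$ of them are at most $m$, so that $d_0=\binom K{K_1}$. To choose $m$ indices, first choose the set $I$ consisting of the omitted indices with $\eta_k<\eta_m$ and the included indices with $\eta_k>\eta_m$. The resulting monomial is $q^{n_0}\prod_{k\in I}u^{|\eta_k-\eta_m|}$. For some $j$ with $|j|\le|I|$, the number of ways to complete the choice is
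\[
\binom K{K_1+j}\le d_0\frac{K^{|j|}}{|j|!}\le d_0\,e^{tu^{1/4}}u^{-|I|/4}.
\]
Since $|\eta_k-\eta_m|\ge\frac12$ for $k\in I$, we obtain
\[
\frac{e_m(u^{\eta_1},\dots)}{d_0q^{n_0}}\le e^{tu^{1/4}}\prod_{\eta_k\ne\eta_m}\big(1+u^{|\eta_k-\eta_m|/2}\big)\le\exp\Big(\frac{3t}{e^{\tau/4}-1}\Big).\qedhere
\]
\end{proof}

\section{Asymptotics of the generating functions}\label{sec:asym}

The large parameter in this section is
\[
L:=\min(m+t,1/\beta).
\]

\subsection{Behavior of \texorpdfstring{$Z_m(e^{-z})$}{Zm} near the real axis}

\begin{proposition}\label{prop:major}
We have $B\ll M$. If $L\ge C$, then $f$ is holomorphic for $|z-\beta|\le\beta L^{-1/3}$, and $f^{(j)}(z)\ll L\beta^{-j}$ there for $2\le j\le4$.
\end{proposition}

\begin{proof}
We first show that $Y_m(e^{-z})\ne0$ for $|z-\beta|\le\eps/M$, where $\eps$ is a small absolute constant. By \eqref{eq:w} we may assume that $m\ge1$. Put
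\[
\ell_k=\log(x_mw_k(\beta)),\qquad k_0=\#\{k:\ell_k\ge0\}\le2m,\qquad J_k=1+\frac{|k-k_0|}M,\qquad b_k=e^{-|\ell_k|+J_k/2}.
\]
The sequence $\ell_k$ is nonincreasing, and \eqref{eq:alpha} gives $\ell_k-\ell_{k+M}\ge\tau(2\lceil1/\tau\rceil-1)\ge1$. Hence $J_k\le|\ell_k|+2$ and $b_k\ll1$. Moreover, each step of length $M$ away from $k_0$ multiplies $b_k$ by at most $e^{-1/2}$. As $p_k(1-p_k)\asymp e^{-|\ell_k|}$, we get
\begin{equation}\label{eq:b}
B\le\sum_kb_k\ll\sum_{|k-k_0|\le M}e^{-|\ell_k|}\ll\min(B,M).
\end{equation}

By \eqref{eq:w},
\[
\chi_k:=\log\frac{w_k(z)}{w_k(\beta)}+2k_0(z-\beta)\ll\eps J_k.
\]
Let $\Pi(\ell)=1/(1+e^{-\ell})$. The disc $|\ell-\ell_k|\le J_k/4$ is at distance more than $1$ from the poles of $\Pi$, so $\Pi'$ and $\Pi''$ are $O(e^{-|\ell_k|+J_k/4})$ on it. Thus for $|\zeta|\le\sqrt\eps$,
\[
\Pi(\ell_k+\chi_k+\zeta)=p_k+p_k(1-p_k)\zeta+O(\eps b_k).
\]
The sum over $k$ is $m+B\zeta+O(\eps B)$. By Rouch\'e's theorem, there is such a $\zeta$ for which the numbers $\wt p_k=\Pi(\ell_k+\chi_k+\zeta)$ have sum $m$. They satisfy $\wt p_k-p_k\ll\sqrt\eps\,b_k$, so Lemma~\ref{lem:bern}(2) applies. Since $\wt p_k/(1-\wt p_k)$ is $w_k(z)$ times a number independent of $k$, we conclude that $e_m(w(z))\ne0$, as claimed.

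We now apply Lemma~\ref{lem:BC} to $\Theta$ and to $Y_m$ separately. By \eqref{eq:theta}, $\Theta$ has no zeros, so we take $r=\beta/2$ for it. We may take $A\ll\min(t,1/\beta)\le L$, because $\vartheta_a\asymp1+\tau^{-1/2}$ and $1\le\Theta\le Q\le e^{\pi^2/(12\beta)}$ at $e^{-\beta}$. For $Y_m$ there are two cases.

{\it Case 1: $L=m+t$.} Here $r=\eps/M\asymp\beta$ and $k_0\le2M$. So $w_k(\beta-r)\le w_k(\beta)e^{J_k/2}$, and $J_k\le3$ for $k\le k_0$. For $m\ge1$, \eqref{eq:mode} and \eqref{eq:b} give
\[
\frac{e_m(w(\beta-r))}{e_m(w(\beta))}\ll\sqrt m\prod_k\big(1+p_ke^{J_k/2}\big)\le e^{O(m)}.
\]
Also, $Y_0$ is $1$ or $\sum_{\ell\ge0} v^{\ell^2}\asymp\tau^{-1/2}$. So Lemma~\ref{lem:BC} applies with $A\ll m+1\le L$.

{\it Case 2: $L=1/\beta$.} Let $\Lambda(z)=Y_m(e^{-z})e^{n_0z}/d_0$. By Lemma~\ref{lem:ground}, $\Lambda$ has constant term $1$, and $\Lambda(\beta/2)\le e^A$ with $A\ll Le^{-\tau/9}$. If $\tau\le L^{1/4}$, take $r=\eps/M\ge\eps\beta/(1+\tau)$. Then $r/2\ge\beta L^{-1/3}$ and $Ar^{-j}\ll L\beta^{-j}$. If $\tau>L^{1/4}$, then $|\Lambda(z)-1|\le e^A-1<1$ for $\Re z\ge\beta/2$, and we take $r=\beta/2$.
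\end{proof}

\subsection{Behavior of \texorpdfstring{$G(x;q)$}{G} away from the real axis}

For the rest of this section $\beta$ is small and $q=e^{-\beta}$. Let $|\theta|,|\psi|\le\pi$, and let a tilde denote evaluation at $\wt q=qe^{i\psi}$. Put
\[
\Phi:=\frac{|G(xe^{i\theta};\wt q)|}{G(x;q)},\qquad\Delta:=\min(1,\psi^2/\beta^2).
\]
Each factor in \eqref{eq:pos} contributes at most $1$ to $\Phi$, so we may discard any of them.

\begin{lemma}\label{lem:large}
Let $0<x_*\le\frac12$.
\begin{enumerate}
\item If $\tau\ge1$, then $|\Theta(\wt q)|\le\Theta(q)e^{-c\Delta/\beta}$.
\item If $x\ge x_*$, then $\Phi\le e^{-c\Delta/\beta}$, where $c$ depends only on $x_*$.
\item If $\frac12\le x\le2$, then $\Phi\le\exp\big(-c\Delta/\beta-c\theta^2t/(e^\tau-1)\big)$. The same bound holds for $|F(X;\wt q)|/F(\sqrt x;q)$ when $X^2=xe^{i\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\ge1$. For $a\le1/(3\beta)\le h$, the terms $1$ and $q^a$ each make up a fraction $\gg1$ of $\vartheta_a(q)$. So \eqref{eq:two} and \eqref{eq:sin} give (1), and hence (2). For (3), apply \eqref{eq:two} also to the terms $1$ and $xu$ in $h$ of the factors $1+xW_1$. This gains $\exp(-chu\sin^2\frac{\theta+t\psi}2)$, which suffices because
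\[
\theta^2\ll\sin^2\frac{\theta+t\psi}2+\tau^2\Delta,\qquad hu\asymp\frac t{e^\tau-1},\qquad hu\tau^2\ll\frac1\beta.
\]
The factors used here are also factors of $F$.

Let $\tau<1$. Put $K=(2+\log\max(x,1))/\beta$, and let $I$ be the set of integers in $(K,K+3/\beta]$. Split $I$ into four classes according to $\lfloor k/t\rfloor$ modulo $4$. Within a class, the triples $\{k-t,k,k+t\}$ are disjoint, their elements exceed $t$, and elements of different triples never differ by $t$. Fix $\la$ outside these triples. By \eqref{eq:bars}, the remaining sum of $x^{s_t(\la)}q^{|\la|}$ factors over the triples.

Inserting a part larger than $t$ changes $s_t$ by at most one. So if the empty subset of a triple is given weight $1$, then every subset has weight $O(1)$, and $\{k\}$ has weight $xq^k\gg1$. Here the constants depend on $x_*$. Applying \eqref{eq:two} in the best class, we get
\[
\Phi\le e^{-c\Sigma},\qquad\Sigma:=\sum_{k\in I}\sin^2\frac{\theta+k\psi}2.
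\]
Comparing the terms $k$ and $k+j$ with $j=\lfloor\min(1/\beta,\pi/|\psi|)\rfloor$ gives $\Sigma\gg\beta^{-1}\sin^2(j\psi/2)\gg\Delta/\beta$. If $x\le2$, then $k\ll1/\beta$ on $I$, so that $\theta^2/\beta\ll\Sigma+\Delta/\beta\ll\Sigma$. This proves (2) and (3) for $G$. By \eqref{eq:ns}, the same argument applies to $F$.
\end{proof}

From now on we write $t\psi=2\pi b+\omega$ with $b\in\mathbb Z$ and $|\omega|\le\pi$.

\begin{lemma}\label{lem:small}
There is an absolute $x_*>0$ such that $\Phi\le e^{-cL\Delta}$ whenever $\tau<1$, $x=x_m\le x_*$, and $L\ge C$.
\end{lemma}

\begin{proof}
Put $\Delta_1=\min(1,\omega^2/\tau^2)$ and $P_j=xW_j/(1+xW_j)=x/(x+e^{j\tau}-1)$. A factor $1+xW_j$ contributes at most $1-P_j(1-|\wt W_j|/W_j)$ to $\Phi$. We have $W_j^2/|\wt W_j|^2=1+\sin^2(j\omega/2)/\sinh^2(j\tau/2)$. So for $j\le J\le1/\tau$,
\[
1-\frac{|\wt W_j|}{W_j}\gg\frac{\sin^2(j\omega/2)}{\min(1,J^2\omega^2)+J^2\tau^2}.
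\]
By \eqref{eq:sin}, the sum of this over odd $j\le J$ is $\gg J\Delta_1$. Since $P_j$ decreases, partial summation shows that the factors with $j$ odd contribute at most $\exp(-ct\Delta_1\sum_{j\le1/\tau}P_j)$. This is at most $e^{-cm\Delta_1}$, because $m\le t\sum_jP_j\ll t\sum_{j\le1/\tau}P_j$ for $x\le1$.

Next put $K=\lfloor\tau^{-1/2}\rfloor$, and let $\chi_k$ be the argument of the $k$-th term of $\vartheta_a(\wt q)$ minus the argument of the sum. Each term with $0\le k\le3K$ makes up a fraction $\gg1/K$ of $\vartheta_a(q)$. Also $\chi_{k+k_1+k_2}-\chi_{k+k_1}-\chi_{k+k_2}+\chi_k\equiv k_1k_2\omega\pmod{2\pi}$. Hence for $1\le k_1,k_2\le K$,
\[
1-\frac{|\vartheta_a(\wt q)|}{\vartheta_a(q)}\gg\frac1K\sum_{k=0}^{3K}\sin^2\frac{\chi_k}2\gg\sin^2\frac{k_1k_2\omega}2.
\]
Take $k_1,k_2$ to be powers of two with $k_1k_2$ maximal subject to $k_1k_2|\omega|\le\pi$. The right side is then $\gg\Delta_1$. Altogether,
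\[
\Phi\le e^{-c(m+h)\Delta_1}\le e^{-cL\Delta_1}.
\]
This proves the lemma if $b=0$, or if $|\omega|\ge\eps\tau$ for a small absolute $\eps$. So assume that $b\ne0$ and $|\omega|<\eps\tau$. Then $0<|b|<t$.

{\it Case 1: $t\ge3$.} We use the product in \eqref{eq:theta}. For $k\equiv\pm a\pmod t$ and $j\ge1$,
\[
\frac{|1+\wt q^{\,k}|}{1+q^k}\le1-cq^k\sin^2\frac{\pi ab}t+\eps\beta kq^k,\qquad\frac{|1-\wt u^j|}{1-u^j}\le1+\eps\tau jW_j.
\]
Over all factors of $\Theta$, the terms containing $\eps$ add up to $O(\eps/\beta)$. On the other hand, $\sum_{k\equiv a}q^k\gg1/\tau$ and $\sum_{a=1}^h\sin^2(\pi ab/t)\ge t/8$. Hence $\Phi\le e^{-c/\beta}\le e^{-cL}$ if $\eps$ is small.

{\it Case 2: $t=2$.} Here $\wt v=-q_1$, where $|q_1^j-q^j|\le\eps\beta jq^j$. Choose $s^2=1-xe^{i\theta}$ with $|s-1|\le x$. By \eqref{eq:E} and \eqref{eq:H},
\[
H(xe^{i\theta};-q_1)=\frac12\prod_{j\ge1}\frac{1+sq_1^j}{1+q_1^j}+\frac12\prod_{j\ge1}\frac{1-sq_1^j}{1+q_1^j}.
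\]
As $\frac12\le|1+q_1^j|\le2$, the $j$-th factors have modulus at most $1+2xq^j$ and $1-q^j/2+4\eps\beta jq^j$, respectively. So $|H(xe^{i\theta};-q_1)|\le e^{2x/\beta}$. This is at most $e^{m/4}$ when $x_*$ and $\beta$ are small, because
\[
m\ge\sum_{j\text{ odd}}P_j\gg\frac x\beta\log\frac1{x+\beta}.
\]
On the other hand, \eqref{eq:gamma} gives $m\le2+2\sum_jP_{2j}$ and $H(x;v)\ge\prod_j(1+xW_{2j})\ge e^{m/2-1}$. Thus $\Phi\le e^{1-m/4}\le e^{-cL}$.
\end{proof}

\subsection{Behavior of \texorpdfstring{$Z_m(q)$}{Zm} away from the real axis}

\begin{proposition}\label{prop:minor}
Let $L\ge C$, and put $\phi(\psi)=Z_m(\wt q)/Z_m(q)$. Then
\[
|\phi(\psi)|\ll\sqrt L\,e^{-cL\Delta}\qquad\text{and}\qquad\int_{\beta\le|\psi|\le\pi}|\phi(\psi)|\,d\psi\ll\beta e^{-cL}.
\]
\end{proposition}

\begin{proof}
For $\tau\ge1$, the first bound follows from Lemma~\ref{lem:large}(1) and $Z_m=\Theta Y_m$. For $\tau<1$, we have $B\ll\min(m,M)\ll L$. Cauchy's inequality and \eqref{eq:mode} give $|\phi(\psi)|\ll\sqrt L\max_\theta\Phi$ at $x=x_m$, and we apply Lemma~\ref{lem:large}(2) or Lemma~\ref{lem:small}.

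The first bound implies the second if $L>\log^2(1/\beta)$. So assume that $L\le\log^2(1/\beta)$, and put $T=1/\tau$. Then $T$ is large and $L=m+t\ll\log^2T$. Consider the lattice
\[
\Gamma=\{(j,\,T(j\omega-2\pi l)):j,l\in\mathbb Z\}
\]
of covolume $2\pi T$. Let $D$ be the length of a shortest nonzero vector, so that $1\le D\ll\sqrt T$. We claim that
\begin{equation}\label{eq:D}
|\phi(\psi)|\le(C/\sqrt D)^{m+h}.
\end{equation}
The lattice lies on parallel lines $2\pi T/D$ apart, with spacing $D$ on each. So, off the line through the origin, there are $O(r^2/T)$ vectors of length at most $r$, and the $k$-th shortest of them has length $\gg\sqrt{kT}$.

In the double sum for $|\vartheta_a(\wt q)|^2$, fix the difference $j$ of the two indices and apply Poisson summation to the remaining Gaussian sum. This gives
\begin{equation}\label{eq:weyl}
|\vartheta_a(\wt q)|^2\ll\sqrt T\sum_{\mathbf r\in\Gamma}e^{-|\mathbf r|^2/(4T)}\ll\frac TD\ll\frac{\vartheta_a(q)^2}D.
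\end{equation}
In particular \eqref{eq:D} holds for $m=0$, and we assume that $m\ge1$.

We have $|\wt W_j|\ll T/|\mathbf r_j|$, where $\mathbf r_j$ is a shortest vector of $\Gamma$ with first coordinate $j$. Separating the vectors on and off the line, and using $|\wt W_j|\le T/j$ for $j>T$ in the second sum, we get
\begin{equation}\label{eq:typeI}
\begin{gathered}
\sum_{j\le\ell}|\wt W_j|\ll\frac TD\log(2\ell)+\sqrt{T\ell}\ll\frac T{\sqrt D}\Big(\log T+\frac\ell{\sqrt T}\Big),\\
\sum_{j\ge1}|\wt W_j|^2\ll\frac{T^2}{D^2}+T\log T\ll\frac{T^2}D.
\end{gathered}
\end{equation}
Recall the classical Lambert series identities
\[
\sum_{j\ge1}W_j=\sum_{j\ge1}u^{j(j-1)}(1+u^j)W_j,\qquad\sum_{j\text{ odd}}W_j=\sum_{j\ge1}u^{j(j-1)/2}W_j.
\]
By \eqref{eq:typeI} and partial summation, both series are $O(T\log T/\sqrt D)$ at $\wt q$.

Let $x$ be complex with $|x|=m\sqrt D/(tT\log T)$. The inequality $|1+w|\le\exp(\Re w+|w|^2/2)$ shows that the product over $j$ in \eqref{eq:pos} has modulus at most $\exp(O(m+m^2/\log^2T))=e^{O(m)}$ at $\wt q$. For even $t$, \eqref{eq:H} and \eqref{eq:typeI} give
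\[
|H(x;\wt v)|\le\sum_{\ell\ge0}\exp\Big(-\frac{\ell^2}{2T}+Cm+\frac{Cm\ell}{\sqrt T\log T}\Big)\le\sqrt T\,e^{O(m)}\le H(0;v)e^{O(m)}.
\]
By Cauchy's inequality, $|Y_m(\wt q)|\le Y_0(q)(C/|x|)^m$. In the other direction, \eqref{eq:alpha} and \eqref{eq:w} give
\[
\frac{Y_m(q)}{Y_0(q)}\ge\frac1{m!}\Big(\sum_{k>m}w_k(\beta)\Big)^m\ge\frac1{m!}\Big(t\sum_{m<j\le T}W_{2j}\Big)^m\ge\Big(\frac{ctT\log T}m\Big)^m.
\]
These two bounds and \eqref{eq:weyl} prove \eqref{eq:D}.

If $D\le r<2\pi T$, then $jt\psi$ is within $r/T$ of $2\pi\mathbb Z$ for some $1\le j\le r$. So the set of $\psi$ with $D\le r$ has measure $O(r^2/T)$, and $\int_{-\pi}^\pi D^{-3}d\psi\ll1/T\le L\beta$. Finally, $|\phi(\psi)|\ll e^{-cL}D^{-3}$ for $|\psi|\ge\beta$. This follows from \eqref{eq:D} when $D$ exceeds a large constant, and from the first bound of the proposition otherwise. Integration completes the proof.
\end{proof}

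\section{Asymptotics of \texorpdfstring{$d_t(n,m)$}{dt(n,m)}}\label{sec:saddle}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By \eqref{eq:pos}, $Z_m$ has infinitely many nonzero coefficients, and they are positive integers. So $-f'$ decreases strictly from $\infty$ to $n_0$ on $(0,\infty)$, and $\beta$ exists and is unique. Convexity, Lemma~\ref{lem:ground}, and $\Theta\le Q$ give
\[
n-n_0\le\frac2\beta\log\frac{Z_m(e^{-\beta/2})}{d_0e^{-n_0\beta/2}}\ll\beta^{-2}.
\]
Thus $L\gg\min(m+t,\sqrt{n-n_0})$ is large, and it suffices to obtain the relative error $O(1/L)$.

Cauchy's formula gives
\[
d_t(n,m)=\frac{e^{n\beta}Z_m(e^{-\beta})}{2\pi}\int_{-\pi}^\pi\phi(\psi)e^{-in\psi}\,d\psi.
\]
Put $\psi_0=\beta L^{-1/3}$ and $V=f''(\beta)$. By Proposition~\ref{prop:major}, for $|\psi|\le\psi_0$,
\[
\phi(\psi)e^{-in\psi}=\exp\Big(-\frac V2\psi^2+\frac i6f'''(\beta)\psi^3+O\Big(\frac{L\psi^4}{\beta^4}\Big)\Big),
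\]
and the last two terms in the exponent are bounded. At $\psi=\psi_0$, Proposition~\ref{prop:minor} shows that $V\psi_0^2\ge cL^{1/3}-O(\log L)$. Hence $V\asymp L/\beta^2$. On $|\psi|\le\psi_0$ the integrand is
\[
e^{-V\psi^2/2}\Big(1+\frac i6f'''(\beta)\psi^3+O\Big(\frac{L\psi^4}{\beta^4}+\frac{L^2\psi^6}{\beta^6}\Big)\Big).
\]
The odd term integrates to zero, so this range contributes $\sqrt{2\pi/V}\,(1+O(1/L))$. By Proposition~\ref{prop:minor}, the rest contributes $O(\beta\sqrt Le^{-cL^{1/3}})=O(V^{-1/2}/L)$.
\end{proof}

\begin{remark}
Both error terms are attained for $m=0$. First fix $t=4k+1$, so that $Z_0=\Theta$, and put $A=(2\pi/t)^k$. By Poisson summation in \eqref{eq:theta}, the main term of Theorem~\ref{thm:full} is asymptotic to $A(e/k)^k\sqrt{k/2\pi}\,n^{k-1}$. Counting lattice points in a ball gives $\sum_{j\le n}d_t(j,0)\sim An^k/k!$. So the ratio of the two summatory functions tends to
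\[
\frac{\sqrt{2\pi k}\,(k/e)^k}{k!}=1-\frac1{12k}+O(k^{-2}).
\]
Next let $t\to\infty$ with $n$ fixed, so that $d_t(n,0)=q(n)$ and $Z_0\to Q$. Up to exponentially small relative errors in $n$, we have $q(n)=\pi I_1(w)/\sqrt{24n+1}$ with $w=\pi\sqrt{(24n+1)/72}$, and the main term is the same expression with $e^w/\sqrt{2\pi w}$ in place of the Bessel function. Their ratio is $1-3/(8w)+O(w^{-2})$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:ldp}]
By \eqref{eq:n0}, $n-n_0\sim(1-a^2)n$, so Theorem~\ref{thm:full} applies. At the saddle point, Proposition~\ref{prop:minor} gives $\frac12\le|1-\phi(\beta)|\le n\beta$, whence $V\ll n^3$. Theorem~\ref{thm:full} and \eqref{eq:mode} therefore give the lower bound in
\[
\log d_t(n,m)=\inf_{x>0,\ 0<q<1}\log\big(G(x;q)x^{-m}q^{-n}\big)+O(\log n),
\]
and the upper bound holds by positivity.

Put $x=e^\zeta$ and $q=e^{-b/\sqrt n}$, and divide the function under the infimum by $\sqrt n$. The result is convex in $(\zeta,b)$. By Lemma~\ref{lem:factor} and a Riemann sum, it converges pointwise to
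\[
\frac{\pi^2/6-\Li_2(1-e^\zeta)}{2b}+b-a\zeta.
\]
The numerator is positive, and it is asymptotic to $\zeta^2/2$ as $\zeta\to\infty$. As $0<a<1$, the limit function has compact sublevel sets in $\mathbb R\times(0,\infty)$. Convex functions that converge pointwise on an open set converge locally uniformly, so the infima converge to the minimum of the limit. Minimizing over $b$ gives the claim.
\end{proof}

\section{Proof of Theorems~\ref{thm:local} and~\ref{thm:laws}}\label{sec:laws}

Now let $\beta=\pi/\sqrt{12n}$, so that $\tau$ is as in the introduction. Let $q=e^{-z}$ with $|z-\beta|\le\beta/2$, and let $|y|\le c$. Then $|1+v^k|\gg1$ for all $k\ge1$, and
\begin{equation}\label{eq:UR}
\log U=\sum_{k\ge1}\frac{y^ku^k}{k(1+u^k)},\qquad\log R=-2\sum_{k\text{ odd}}\frac{s^kv^k}{k(1+v^k)}.
\end{equation}
Since $(yu;u^2)_\infty=(yu;u)_\infty^{1/2}U^{-1/2}$ and $E=(yu;u)_\infty^{1/2}\cosh(\frac12\log R)$, formula \eqref{eq:G} gives
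\begin{equation}\label{eq:logG}
\log\frac{G(x;e^{-z})}{Q(e^{-z})}=S+O(|yu|),\qquad S:=-\frac t2\sum_{k\ge1}\frac{y^k}{k(e^{ktz}-1)}.
\end{equation}
Put
\[
a_{11}=\frac t{4\sinh\tau},\qquad a_{12}=\frac{t^2}{8\sinh^2(\tau/2)},\qquad a_{22}=\frac{\pi^2}{6\beta^3},\qquad Q_n=Q(e^{-\beta})e^{n\beta}.
\]
Then $a_{11}-a_{12}^2/a_{22}=\sigma^2\asymp a_{11}$. We also use the classical formulas \cite{A}
\begin{equation}\label{eq:Q}
\log Q(e^{-z})=\frac{\pi^2}{12z}-\frac{\log2}2+O(\beta),\qquad q(n)=\frac{Q_n}{\sqrt{2\pi a_{22}}}\big(1+O(\beta)\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:local}}

We have $\sigma^2\le1/\beta$, so $\beta$ is small. We also have $M\beta^{3/2}\ll1/\sigma$, because $\tau(1+\tau)^2\ll e^\tau-1$. Take
\[
x=e^\zeta,\qquad\zeta=\pm\frac1\sigma+i\theta,\qquad z=\beta-i\psi,\qquad K=1+\sigma|\theta|+\beta^{-3/2}|\psi|,
\]
where the sign is that of $m-\mu$.

As a function of $(\zeta,z)$, the sum $S$ is holomorphic and $O(\mu)$ for $|\zeta|\le c$ and $|z-\beta|\le1/(2M)$. So for $K\le\sigma^{1/3}$, Taylor's theorem gives
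\[
S=\mu\zeta+\tfrac12a_{11}\zeta^2+ia_{12}\zeta\psi+O\big(\mu(|\zeta|+M|\psi|)^3\big).
\]
With \eqref{eq:logG} and \eqref{eq:Q}, this yields in the same range
\begin{equation}\label{eq:gauss}
\frac{G(e^\zeta;e^{-z})e^{nz-\mu\zeta}}{Q_n}=e^{\mathcal Q}\Big(1+O\Big(\frac{K^3}\sigma\Big)\Big),\qquad\mathcal Q:=\tfrac12a_{11}\zeta^2+ia_{12}\zeta\psi-\tfrac12a_{22}\psi^2.
\end{equation}
Since $\sigma^2\asymp a_{11}$, we have $|e^{\mathcal Q}|\ll e^{-cK^2}$ for all real $\theta$ and $\psi$. By Lemma~\ref{lem:large}(3) and the case $\theta=\psi=0$ of \eqref{eq:gauss}, the left side of \eqref{eq:gauss} is
\[
\ll\exp\big(-c\sigma^2\theta^2-c\min(\beta^{-1},\beta^{-3}\psi^2)\big)
\]
on all of $[-\pi,\pi]^2$. So the region $K>\sigma^{1/3}$ contributes $O(\beta^{3/2}\sigma^{-2})$ to its integral. Cauchy's formula in both variables now gives
\[
\frac{d_t(n,m)}{Q_n}=\frac1{4\pi^2}\iint_{\mathbb R^2}e^{\mathcal Q-(m-\mu)\zeta}\,d\theta\,d\psi+O\big(\beta^{3/2}\sigma^{-2}e^{-|m-\mu|/\sigma}\big).
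\]
Integrating first in $\psi$, we find that the main term is $g(m)/\sqrt{2\pi a_{22}}$. The formula for $\widehat N$ follows from \eqref{eq:Q}.

For $N$, we take the sign in $\zeta$ to be that of $m/2-\mu$. The circle of integration in $X$ consists of the two arcs $X=e^{\zeta/2}$ and $X=-e^{\zeta/2}$ with $|\theta|\le\pi$, and $d\arg X=d\theta/2$ on each. By \eqref{eq:F} and \eqref{eq:UR}, for $K\le\sigma^{1/3}$,
\[
\frac{F(X;e^{-z})}{G(e^\zeta;e^{-z})}=\Big(1+\frac{X(1-X)u}{1+u}\Big)\Big(1+\frac{(X-1)v}{1+v}\Big)^\delta+O(|y|).
\]
As $t|\psi|\ll K/\sigma$, this is $1+O(K/\sigma)$ on the first arc and $\rho+O(K/\sigma)$ on the second. The region $K>\sigma^{1/3}$ is again handled by Lemma~\ref{lem:large}(3), since $F(|X|;e^{-\beta})\ll G(|X|^2;e^{-\beta})$ by \eqref{eq:ns}. The preceding calculation, with $m/2$ in place of $m$, shows that the two arcs contribute $\frac12g(m/2)$ and $\frac12(-1)^m\rho\,g(m/2)$ to $\mathbb P(N=m)$, with the stated error. \qed

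\subsection{Proof of Theorem~\ref{thm:laws}}

By the definition of $\kappa_n$,
\[
\frac t2e^{-\tau}=\frac{\sqrt3}{2\pi}e^{-\kappa_n/2}\Big(1+\frac{2\log\log n+\kappa_n}{\log n}\Big).
\]
So in case (2) we have $\tau\to\infty$ and $\mu\to\nu:=\frac{\sqrt3}{2\pi}e^{-\kappa/2}$. As $\mu$ is a decreasing function of the real variable $t$, it follows that $\sigma^2\asymp\mu\to\infty$ in case (1).

In case (1), summing Theorem~\ref{thm:local} over $m$ gives the upper bound $O(1/\sigma)$ for $\widehat N$, and $|N-2\widehat N|\le1$ transfers it to $N$. By the same theorem, each variable has an atom of mass $\gg1/\sigma$. This gives the lower bounds.

In case (2), fix $x\in(1-c,1)$ and put $z=\beta-i\beta^{3/2}w$. Then
\[
\mathbb E\big[x^{\widehat N}\big]=\frac{\beta^{3/2}}{2\pi q(n)}\int_{|w|\le\pi\beta^{-3/2}}G(x;e^{-z})e^{nz}\,dw.
\]
For fixed $w$, the right side of \eqref{eq:logG} tends to $-\nu y$. Indeed, it is $O(\mu)$, which settles the case $\nu=0$, and if $\nu>0$, then $t(z-\beta)\to0$ and $u\to0$. Hence the integrand divided by $Q_n$ tends to $e^{-\nu y-\pi^2w^2/12}$. By Lemma~\ref{lem:large}(3), this quotient has modulus at most $e^{-cw^2}+e^{-c/\beta}$, and the second term has a negligible integral. Dominated convergence and \eqref{eq:Q} give $\mathbb E[x^{\widehat N}]\to e^{-\nu(1-x)}$.

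By \eqref{eq:F} and \eqref{eq:UR}, $F(\sqrt x;e^{-z})/G(x;e^{-z})\to1$, so $\mathbb E[x^{N/2}]$ has the same limit. Convergence of probability generating functions on an interval implies convergence of their coefficients, by Vitali's theorem. This proves (2).

Finally, if $\kappa_n$ does not tend to $-\infty$, then (2) applies along a subsequence. Along it, both variables have an atom whose mass is bounded below, so no affine normalization of them has a normal limit. \qed

\end{document}
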